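# Essential representations and completely meet irreducible ideals beyond strongly maximal TAF algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsoulis and Peters proved that a nest representation of a strongly maximal triangular AF (TAF) algebra is essential exactly when its kernel is completely meet irreducible. We remove strong maximality, and we determine the correct form of the theorem for all triangular subalgebras of separable nuclear C\*-algebras with a C\*-diagonal. In the strongly maximal case, a proper ideal is the kernel of 0, 1 or continuum many nest representations up to similarity, and the value 1 characterises the kernels of essential representations. For free actions of amenable left-ordered groups, the unmodified Katsoulis–Peters theorem holds exactly when the order is bi-invariant. We also answer a question from their paper.

## 1. Introduction

Ideals are closed and two-sided. A *representation* is a non-zero bounded homomorphism $\rho:A\to B(H)$, where $H$ is a Hilbert space unless stated otherwise. It is a *nest representation* if its lattice $\operatorname{Lat}\rho(A)$ of closed invariant subspaces is totally ordered.

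A proper ideal $J$ is *meet irreducible* if it is not the intersection of two strictly larger ideals. It is *completely meet irreducible* (c.m.i.) if the intersection $J^+$ of all strictly larger ideals differs from $J$. We call $J$ *thin* if it is c.m.i. and $\dim J^+/J=1$.

Call $\rho$ *capped* if $\operatorname{Lat}\rho(A)$ has a least non-zero member $0_+$ and a greatest proper member $I_-$, with $\dim 0_+=\operatorname{codim}I_-=1$. Call $\rho$ *essential* if, in addition, $\rho(A)$ contains a rank one operator with range $0_+$ and kernel $I_-$. For nest representations this is the definition in [KP].

### Previous results

For a strongly maximal TAF algebra the following are known.

* Every meet irreducible ideal is the kernel of a nest representation (Donsig, Hopenwasser, Hudson, Lamoureux and Solel [DHHLS, Theorem 2.4]).
* The converse holds (Davidson, Katsoulis and Peters [DKP, Theorem 2.6], after partial results in [HPP]).
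* A nest representation is essential if and only if its kernel is c.m.i., and every c.m.i. ideal arises in this way (Katsoulis and Peters [KP, Theorem 2.3 and Corollary 2.5]).

In addition, Donsig, Pitts and Power proved that every c.m.i. ideal of a TAF algebra is thin [DPP, Lemma 3.1]. To my knowledge, the Katsoulis–Peters theorem is still the strongest representation-theoretic characterisation of c.m.i. ideals.

### New results

Throughout, $B$ is a separable nuclear C\*-algebra and $D=C_0(X)$ is a C\*-diagonal in $B$ in the sense of Kumjian [Ku]. A *triangular algebra* is a closed subalgebra $A\subseteq B$ with $A\cap A^*=D$. It is *strongly maximal* if $A+A^*$ is dense in $B$. TAF algebras are the case where $B$ is AF and $D$ is a canonical masa.

As recalled in Section 2, $B$ has coordinates given by an étale equivalence relation $G$ on $X$, and $A$ corresponds to an open partial order $P\subseteq G$, written $\le$.

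**Theorem A.** *Let $A$ be a triangular algebra.*

1. *The map $\rho\mapsto\ker\rho$ induces a bijection from the similarity classes of essential representations onto the thin ideals. Each class contains a completely contractive representation.*
2. *If $J$ is c.m.i. but not thin, then $\dim J^+/J=\infty$, and no representation with kernel $J$ has a non-zero compact operator in its range.*
3. *For a nest representation $\rho$, the following are equivalent: $\rho$ is essential; $\ker\rho$ is thin; $\ker\rho$ is c.m.i. and $\rho(A)$ contains a non-zero compact operator.*

**Theorem B.** *Let $A$ be a triangular algebra, and assume one of the following.*

* *(a) $G$ is an increasing union of open subgroupoids with finite orbits. This holds for every TAF algebra.*
* *(b) $A$ is analytic, that is, $P=c^{-1}[0,\infty)$ for a continuous cocycle $c:G\to\mathbb R$.*

*Then every c.m.i. ideal is thin. Hence a nest representation is essential if and only if its kernel is c.m.i., and the c.m.i. ideals are exactly the kernels of essential representations.*

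The proof in [KP] uses the equality between meet irreducible ideals and kernels of nest representations. Section 7 shows that both inclusions fail for general TAF algebras. This also answers [DKP, Question 1.1], which asks whether the two classes can differ.

**Theorem C.** *Let $A$ be a strongly maximal triangular algebra and $J$ a proper ideal. Let $\nu(J)$ be the number of similarity classes of nest representations with kernel $J$.*

1. *If $J$ is not meet irreducible, then $\nu(J)=0$. In fact, $J$ is not the kernel of a nest representation on any Banach space.*
2. *If $J$ is thin, then $\nu(J)=1$.*
3. *Otherwise $\nu(J)=2^{\aleph_0}$. Moreover, some nest representation with kernel $J$ has a nest with no least non-zero member or no greatest proper member.*

Theorems B and C give two new characterisations even in the setting of [KP].

**Corollary.** *For a proper ideal $J$ of a strongly maximal TAF algebra, the following are equivalent.*

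* *$J$ is c.m.i.*
* *$J$ is the kernel of exactly one nest representation up to similarity.*
* *$J$ is the kernel of a nest representation, and the nest of every such representation has a least non-zero member and a greatest proper member.*

The order type of a single nest does not detect complete meet irreducibility [DHHLS, Example 5.8]. By the corollary, the order types of all the nests with a given kernel do.

The next theorem shows that the distinction between thin and c.m.i. ideals is necessary.

**Theorem D.** *Let a countable amenable group $\Gamma$ act freely on a non-empty compact metrisable space $X$. Let $S\ni1$ be the positive cone of a left-invariant total order on $\Gamma$, and put*
$$A_S=\overline{\operatorname{span}}\{C(X)u_s:s\in S\}\subseteq C(X)\rtimes\Gamma .$$
*Every c.m.i. ideal of $A_S$ is the kernel of an essential nest representation if and only if the order is bi-invariant.*

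Finally, after [KP, Corollary 2.5], Katsoulis and Peters ask for which algebras the condition on the nest already forces the rank one operator into the range.

**Theorem E.** *Let $A$ be a strongly maximal triangular algebra. Cover $P$ by open bisections contained in $P$, each written as a graph $\{(\varphi(y),y):y\in\operatorname{dom}\varphi\}$. (For a TAF algebra, take the matrix units of $A$.) Every capped nest representation of $A$ is essential if and only if, for each such $\varphi$ and each $y\in\operatorname{dom}\varphi$,*
$$\varphi(y')<\varphi(y)\quad\text{for all }y'<y\text{ sufficiently close to }y.$$

## 2. Coordinates

By [Ku, R], $B$ is the reduced C\*-algebra of a twist over an equivalence relation $G\subseteq X\times X$. Here $G$ carries a second countable, locally compact, Hausdorff, étale topology. We identify $X$ with the diagonal of $G$, and write $r(x,y)=x$ and $s(x,y)=y$. A *bisection* is a subset of $G$ on which $r$ and $s$ are injective.

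Elements of $B$ are continuous sections of a line bundle over $G$. In each orbit choose a base point $o$ and unit vectors $\tau_x$ in the fibres over $(x,o)$. The vectors $\tau_x\tau_y^*$ multiply like matrix units, and we use them to regard elements of $B$ as scalar functions on $G$. These functions need not be continuous, but their moduli are.

We use the following standard facts.

**(C1)** For each orbit $O$, the map $a\mapsto(a(u,v))_{u,v\in O}$ is a \*-representation of $B$ on $\ell^2(O)$. These representations separate points. The elements supported on $X$ are those of $D$, and $D$ contains an approximate unit for $B$.

**(C2)** Call $n\in B$ *elementary* if $\operatorname{supp}n=\overline{\{n\ne0\}}$ is compact and lies in an open bisection. Then $n^*n\in D$. Elementary elements are closed under products and under multiplication by $D$. For every open $V\ni\gamma$ there is an elementary $n$ with $\operatorname{supp}n\subseteq V$ and $n(\gamma)=\|n\|=1$.

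**(C3)** (Spectral theorem for bimodules [MS, MQS].) For a closed $D$-bimodule $M\subseteq B$, let $\sigma(M)$ be the open set of points at which some element of $M$ is non-zero. Then $M$ consists of all elements of $B$ vanishing off $\sigma(M)$. In particular, $M$ is the closed span of the elementary $n$ with $\operatorname{supp}n\subseteq\sigma(M)$.

Nuclearity is used only through (C3).

The set $P=\sigma(A)$ is a partial order on $X$. The algebra $A$ is strongly maximal exactly when every orbit is totally ordered. We call the elements of $P$ *arrows* and order them by
$$(u,v)\preceq(x,y)\iff x\le u\le v\le y.$$
Put ${\downarrow}\gamma=\{\delta\in P:\delta\preceq\gamma\}$. A set $F\subseteq P$ is *hereditary* if it contains ${\downarrow}\gamma$ whenever it contains $\gamma$. From now on, closures of sets of arrows are taken in $P$.

For an ideal $J$ put $h(J)=P\setminus\sigma(J)$. For $F\subseteq P$ put $J(F)=\{a\in A:a|_F=0\}$.

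**Lemma 2.1** (cf. [MS]). *The closure of a hereditary set is hereditary. The map $h$ is an order-reversing bijection from ideals onto closed hereditary sets, with inverse $F\mapsto J(F)$.*

*Proof.* Let $a\in J$ and $(u,v)\preceq(x,y)$. Choose elementary $m,n\in A$ with $m(x,u)=n(v,y)=1$. Then $(man)(x,y)=a(u,v)$, so $h(J)$ is hereditary.

If $F$ is hereditary, the formula $(ab)(x,y)=\sum_{x\le z\le y}a(x,z)b(z,y)$ shows that $J(F)$ is an ideal. By (C2), $h(J(F))=\overline F$. By (C3), $J(h(J))=J$. ∎

Thus $J$ is c.m.i. exactly when $h(J)$ has a largest proper closed hereditary subset, which is then $h(J^+)$.

**Lemma 2.2.** *Let $F$ be closed and hereditary, let $\gamma'=(x',y')\preceq\gamma=(x,y)\in F$, and let $V'$ be a neighbourhood of $\gamma'$ in $F$. There are a neighbourhood $V$ of $\gamma$ in $F$ and a continuous map $\theta:V\to V'$ with $\theta(\delta)\preceq\delta$ for all $\delta\in V$. We can also arrange the following.*

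* *If $\gamma'\ne\gamma$, then $\theta(\delta)\ne\delta$ for all $\delta\in V$.*
* *If a given open subgroupoid $G'$ contains $(x,x')$ and $(y',y)$, then the corresponding endpoints of $\delta$ and $\theta(\delta)$ are $G'$-equivalent.*

*Proof.* Choose open bisections $W_1\ni(x,x')$ and $W_2\ni(y',y)$ in $P$, and also in $G'$ when it is given. On the open neighbourhood $W_1PW_2$ of $\gamma$, the map $\theta(\delta)=W_1^{-1}\delta W_2^{-1}$ is continuous. It satisfies $\theta(\delta)\preceq\delta$ and $\theta(\gamma)=\gamma'$. It sends points of $F$ into $F$, since $F$ is hereditary. Now restrict $\theta$ to a sufficiently small neighbourhood of $\gamma$ in $F$. ∎

### Interval representations

Let $Y$ be a non-empty order-convex subset of an orbit. As in [DHHLS], define
$$\pi_Y(a)=(a(u,v))_{u,v\in Y}\in B(\ell^2(Y)).$$
Convexity makes this compression multiplicative, so it is a completely contractive representation. By Lemma 2.1,
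$$h(\ker\pi_Y)=\overline{P\cap(Y\times Y)}.$$

Since $\pi_Y(D)''=\ell^\infty(Y)$, the invariant subspaces are the spaces $\ell^2(Z)$ with $Z$ a lower subset of $Y$. Hence $\pi_Y$ is a nest representation exactly when $Y$ is totally ordered.

For $\gamma=(x,y)\in P$, put $[x,y]=\{u:x\le u\le y\}$ and $\pi_\gamma=\pi_{[x,y]}$. This representation is capped, and $h(\ker\pi_\gamma)=\overline{{\downarrow}\gamma}$.

## 3. Classification of capped representations

A bounded representation of a commutative C\*-algebra is similar to a \*-representation [Ka]. So, after a similarity, we may assume that $\rho|_D$ is a \*-representation. By the approximate unit in (C1), $\rho$ is then the direct sum of a zero map and its restriction to $\overline{\rho(D)H}$.

Call $\rho$ *normalised* if $\rho|_D$ is a non-degenerate \*-representation. A capped representation has no zero summand, because any two of its non-zero invariant subspaces contain $0_+$. It is therefore similar to a normalised one.

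For normalised $\rho$ and $v\in X$, put
$$H_v=\{\xi\in H:\rho(d)\xi=d(v)\xi\text{ for all }d\in D\}.$$
These spaces are mutually orthogonal. Let $E_v$ be the projection onto $H_v$. The next lemma adapts the analysis of atoms in [HPP, Section 3].

**Lemma 3.1.** *Let $\rho$ be normalised. There are operators $T_{uv}:H_v\to H_u$, for $u\le v$, such that*
$$\|T_{uv}\|\le\|\rho\|,\qquad T_{vv}=I,\qquad T_{uv}T_{vw}=T_{uw},$$
*and, for elementary $n\in A$ and $\xi\in H_v$,*
$$\rho(n)\xi=\sum_{u\le v}n(u,v)T_{uv}\xi.\tag{1}$$
*The sum has at most one non-zero term. Moreover, $E_u\rho(a)|_{H_v}=a(u,v)T_{uv}$ for all $a\in A$ and $u\le v$.*

*Proof.* Fix $\xi\in H_v$ and an elementary $n\in A$.

Suppose first that column $v$ of $n$ is zero. Then $(n^*n)(v)=0$, so there are $d\in D$ with $d(v)=1$ and $\|nd\|$ arbitrarily small. Since $\rho(n)\xi=\rho(nd)\xi$, we get $\rho(n)\xi=0$.

Now suppose that $n(u,v)\ne0$. For $d\in D$, the element $dn-d(u)n$ is elementary and its column $v$ is zero. Hence $\rho(n)\xi\in H_u$.

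Let $m,n\in A$ be elementary with $m(u,v)=n(u,v)=1$, supported in open bisections $V_m,V_n$. Choose $d\in C_c(s(V_m\cap V_n))$ with $d(v)=1$. Then $(m-n)d$ is elementary and its column $v$ is zero. Hence $\rho(m)\xi=\rho(n)\xi$.

We may therefore define $T_{uv}=\rho(n)|_{H_v}$ for any elementary $n\in A$ with $n(u,v)=1$. This gives (1), and the three displayed properties follow from (C2). The last assertion follows by linearity and density. ∎

Call an arrow $\gamma$ *rigid* if it is an isolated point of ${\downarrow}\gamma$.

**Proposition 3.2.**

1. *Every capped representation is similar to some $\pi_\gamma$.*
2. *The representation $\pi_\gamma$ is essential if and only if $\gamma$ is rigid.*
3. *If $\gamma$ is rigid, then $J=\ker\pi_\gamma$ is thin and $h(J)\setminus h(J^+)=\{\gamma\}$.*

*Proof.* (1) Let $\rho$ be capped and normalised. The lines $0_+$ and $I_-^\perp$ reduce $\rho(D)$. Hence $0_+\subseteq H_x$ and $I_-^\perp\subseteq H_y$ for some $x,y\in X$. Let $\eta$ be a unit vector in $I_-^\perp$, and put $\eta_u=T_{uy}\eta$ for $u\le y$. These vectors are mutually orthogonal.

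By Lemma 3.1, the invariant subspace generated by $\eta_u$ is
$$M_u=\overline{\operatorname{span}}\{\eta_z:z\le u\}.$$
Since $\eta\notin I_-$, we have $M_y=H$.

If $\eta_u\ne0$, then $M_u$ contains $0_+$, which lies in $H_x$. By orthogonality, $x\le u$ and $\eta_x\ne0$. This applies in particular to $u=y$.

Conversely, for $u\in[x,y]$ the identity $\eta_x=T_{xu}\eta_u$ gives
$$\|\eta_x\|/\|\rho\|\le\|\eta_u\|\le\|\rho\|.$$
So the map sending the basis vector at $u$ to $\eta_u$ extends to a bounded invertible operator $L:\ell^2([x,y])\to H$. By Lemma 3.1, $\rho(n)L=L\pi_{(x,y)}(n)$ for elementary $n\in A$. By density this holds on all of $A$.

(2) The representation $\pi_\gamma$ is essential exactly when some $a\in A$ is non-zero at $\gamma$ and zero on ${\downarrow}\gamma\setminus\{\gamma\}$. If such an $a$ exists, continuity of $|a|$ shows that $\gamma$ is rigid. The converse follows from (C2).

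(3) Put $F=\overline{{\downarrow}\gamma}$ and $F'=\overline{{\downarrow}\gamma\setminus\{\gamma\}}$. Then $F'$ is closed and hereditary, and rigidity gives $F'=F\setminus\{\gamma\}$. A closed hereditary subset of $F$ that contains $\gamma$ equals $F$. So $F'$ is the largest proper closed hereditary subset of $F$.

Thus $J$ is c.m.i. and $J^+=J(F')$. Finally, $J$ is the kernel of the functional $a\mapsto a(\gamma)$ on $J^+$, so $\dim J^+/J=1$. ∎

**Proof of Theorem E.** By strong maximality, every $\pi_\gamma$ is a nest representation. By Proposition 3.2, all capped nest representations are essential exactly when all arrows are rigid.

The arrows near $\gamma=(\varphi(y),y)$ are the arrows $(\varphi(y'),y')$ with $y'$ near $y$. Such an arrow lies strictly below $\gamma$ exactly when $y'<y$ and $\varphi(y)\le\varphi(y')$. Since orbits are totally ordered, rigidity of $\gamma$ is the stated condition at $y$. ∎

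The condition in Theorem E is strictly weaker than local order preservation. Take $X=\{\pm1\}\cup\{\pm(1+1/k):k\ge1\}$, with two orbits: $\{\pm1\}$ and its complement. Give $G$ the étale topology in which the graph of $y\mapsto-y$ is an open bisection, and order the orbits as subsets of $\mathbb R$. This defines a strongly maximal TAF algebra. Every arrow is rigid, since it is either isolated in $P$ or lies over a finite orbit. However, no neighbourhood of $(-1,1)$ is the graph of an order-preserving map.

## 4. Proofs of Theorems A and B

**Lemma 4.1.** *Let $J$ be c.m.i. Put $F=h(J)$ and $U=F\setminus h(J^+)$, a non-empty open subset of $F$. Then ${\downarrow}\gamma$ is dense in $F$ for every $\gamma\in U$. Moreover, exactly one of the following holds.*

* *$U=\{\gamma\}$ with $\gamma$ rigid, and $J=\ker\pi_\gamma$ is thin.*
* *$U$ has no isolated points, and $\dim J^+/J=\infty$.*

*Proof.* For $\gamma\in U$, the set $\overline{{\downarrow}\gamma}$ is a closed hereditary subset of $F$ not contained in $h(J^+)$. It therefore equals $F$, and $J=\ker\pi_\gamma$.

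If some $\gamma$ is isolated in $U$, then it is rigid, and Proposition 3.2(3) gives the first alternative.

Otherwise $U$ is infinite. Given distinct $\gamma_1,\dots,\gamma_k\in U$, (C2) and (C3) provide $n_1,\dots,n_k\in J^+$ such that $(n_i(\gamma_j))$ is the identity matrix. These elements are linearly independent modulo $J$. ∎

**Proof of Theorem A.** (1) By Proposition 3.2, the essential representations are those similar to $\pi_\gamma$ with $\gamma$ rigid. The kernel of such a representation is thin and determines $\gamma$. By Lemma 4.1, every thin ideal occurs.

(2) The dimension statement is in Lemma 4.1, whose notation we keep. Suppose that $\ker\rho=J$ and that $\rho(A)$ contains a non-zero compact operator. After a similarity and removal of the zero summand, we may assume that $\rho$ is normalised.

The elements with compact image form an ideal strictly larger than $J$, so this ideal contains $J^+$. By (C3) there is an elementary $n\in J^+\setminus J$. Then $T=\rho(n)$ is compact and non-zero.

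Let $d\in D$ be real. By Tietze's theorem there is a real $d'\in D$ with $d'(u)=d(v)$ for all $(u,v)\in\operatorname{supp}n$. Then $nd=d'n$, so
$$T^*T\rho(d)=T^*\rho(d')T$$
is self-adjoint. Hence $T^*T$ commutes with $\rho(D)$.

An eigenspace of $T^*T$ for a positive eigenvalue is finite-dimensional and reduces $\rho(D)$. It therefore contains a non-zero vector $\xi$ lying in some $H_v$. Since $T\xi\ne0$, formula (1) gives an arrow $\gamma=(u,v)$ with $n(\gamma)\ne0$ and $T_{uv}\ne0$.

For $a\in J$, Lemma 3.1 gives $a(\gamma)T_{uv}=0$. Thus $\gamma\in F$. Since $n\in J^+$, the set
$$V=\{\delta\in F:|n(\delta)|>|n(\gamma)|/2\}$$
is an open subset of $U$ containing $\gamma$. It has no isolated points, and ${\downarrow}\gamma$ is dense in $F$. So $V$ contains infinitely many distinct arrows $(u_k,v_k)\preceq\gamma$. They lie in one bisection, so the $v_k$ are distinct.

From $T_{uv}=T_{uu_k}T_{u_kv_k}T_{v_kv}$ we obtain
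$$\|T|_{H_{v_k}}\|=|n(u_k,v_k)|\,\|T_{u_kv_k}\|\ge\frac{|n(\gamma)|\,\|T_{uv}\|}{2\|\rho\|^2}>0.$$
The spaces $H_{v_k}$ are mutually orthogonal, so this contradicts the compactness of $T$.

(3) By (1) and (2), it remains to show that a nest representation with thin kernel $J$ is essential. We argue as in [KP, Lemma 2.2].

Write $\rho(J^+)=\mathbb CR$. Since $\rho(A)R\subseteq\mathbb CR$, every line in the range of $R$ is invariant. The invariant subspaces form a nest, so $R$ has rank one. Since $R\rho(A)\subseteq\mathbb CR$, the hyperplane $\ker R$ is invariant. In a nest, a line is the least non-zero member and a hyperplane is the greatest proper member. So $\rho$ is essential. ∎

**Proof of Theorem B.** Suppose that $J$ is c.m.i. but not thin. Take $F$ and $U$ as in Lemma 4.1, so that $U$ has no isolated points.

(a) Write $G=\bigcup_kG_k$ as in the hypothesis. Choose a compact set $K\subseteq U$ with non-empty interior $K^\circ$ in $F$.

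For each $\gamma\in K$, the non-empty open set $K^\circ\setminus\{\gamma\}$ meets ${\downarrow}\gamma$. Lemma 2.2 therefore gives an index $k$ and a neighbourhood $V$ of $\gamma$ with the following property: for each $\delta\in V$ there is $\delta'\in K$ with $\delta'\prec\delta$ whose endpoints are $G_k$-equivalent to those of $\delta$. By compactness, a single $k$ works for all $\delta\in K$.

Iterating gives an infinite strictly decreasing sequence of arrows. Their left endpoints lie in one $G_k$-orbit, and so do their right endpoints. These orbits are finite, which is a contradiction.

(b) Triangularity gives $c>0$ on $P\setminus X$. Hence $\delta\prec\gamma$ implies $c(\delta)<c(\gamma)$.

For $\gamma,\delta\in U$ we have $\delta\in\overline{{\downarrow}\gamma}$, so $c(\delta)\le c(\gamma)$. By symmetry, $c$ is constant on $U$. Therefore ${\downarrow}\gamma\cap U=\{\gamma\}$ for $\gamma\in U$. Density now gives $U=\{\gamma\}$, a contradiction.

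The remaining assertions follow from Theorem A. ∎

## 5. Proof of Theorem C

In this section $A$ is strongly maximal and $F=h(J)$.

### Part 1

As in [DKP], we compare the ranges of two ideals. Let $\rho$ be a nest representation on a Banach space $\mathcal E$, and suppose that $\ker\rho=J=I_1\cap I_2$.

Put $U_i=F\cap\sigma(I_i)$. These two sets are disjoint, because $F=h(I_1)\cup h(I_2)$. In fact,
$$r(U_1)\cap r(U_2)=\varnothing.\tag{2}$$
Indeed, if $(x,y_1)\in U_1$ and $(x,y_2)\in U_2$, then $y_1$ and $y_2$ are comparable. The larger of the two arrows would then lie in $U_1\cap U_2$.

Let $\mathcal E_i$ be the closed span of $\rho(I_i)\mathcal E$, which is an invariant subspace. By (C3), finite sums
$$\xi_i=\sum_j\rho(n_{ij})\zeta_{ij},\qquad n_{ij}\text{ elementary},\quad\operatorname{supp}n_{ij}\subseteq\sigma(I_i),$$
are dense in $\mathcal E_i$. Fix such sums $\xi_1$ and $\xi_2$.

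The sets $C_i=\bigcup_jr(F\cap\operatorname{supp}n_{ij})$ are compact, and they are disjoint by (2). Choose $d\in D$ with $0\le d\le1$, equal to 1 on $C_1$ and 0 on $C_2$. Then $dn_{1j}-n_{1j}$ and $dn_{2j}$ vanish on $F$, so they belong to $J$. Hence $\rho(d)(\xi_1-\xi_2)=\xi_1$, and
$$\|\xi_1\|\le\|\rho\|\,\|\xi_1-\xi_2\|.$$

This inequality extends to all $\xi_i\in\mathcal E_i$, so $\mathcal E_1\cap\mathcal E_2=0$. The two subspaces are comparable, so one of them is zero. Thus $I_1=J$ or $I_2=J$.

### Part 2

If $J$ is thin, then $J=\ker\pi_\gamma$ for a rigid $\gamma$, and $\pi_\gamma$ is a nest representation. By Theorem A, every nest representation with kernel $J$ is essential, and hence similar to $\pi_\gamma$.

### Part 3

Let $J$ be meet irreducible but not thin. Steps 1 and 2 give a strictly increasing, topological version of the MI-chains of [DHHLS].

For $V$ open in $F$, put
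$$V^\uparrow=\{\delta\in F:{\downarrow}\delta\cap V\ne\varnothing\}.$$
By Lemma 2.2 this set is open in $F$, and its complement in $F$ is hereditary. Meet irreducibility says that $F$ is not the union of two proper closed hereditary subsets. Hence
$$V^\uparrow\cap W^\uparrow\ne\varnothing\quad\text{for all non-empty open }V,W\subseteq F.\tag{3}$$

**Step 1.** *For non-empty open $V,W\subseteq F$, there are $\delta'\in V$ and $\delta\in W^\uparrow$ with $\delta'\prec\delta$.*

Suppose not, and put $O=V^\uparrow\cap W^\uparrow$. This set is non-empty and open, and $O^\uparrow=O$. Each point of $O$ lies above a point of $V$, but never strictly above one. So $O\subseteq V$, and distinct points of $O$ are incomparable.

It follows that $O_1^\uparrow=O_1$ for every open $O_1\subseteq O$. By (3), any two non-empty open subsets of $O$ meet. Since $F$ is Hausdorff, $O$ is a single point $\gamma$, which is isolated in $F$.

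Applying (3) to $O$ and an arbitrary non-empty open set shows that ${\downarrow}\gamma$ is dense in $F$. Thus $J=\ker\pi_\gamma$ with $\gamma$ rigid. By Proposition 3.2, $J$ is thin, a contradiction.

**Step 2.** *There are $\gamma_0\prec\gamma_1\prec\cdots$ in $F$ such that $\bigcup_k{\downarrow}\gamma_k$ is dense in $F$.*

Let $(W_k)_{k\ge1}$ be a base of non-empty open subsets of $F$. Start with any compact $K_0\subseteq F$ with non-empty interior.

Given $K_{k-1}$, apply Step 1 to its interior and $W_k$, and then apply Lemma 2.2. We obtain a compact set $K_k\subseteq W_k^\uparrow$ with non-empty interior and a continuous map $\theta_k:K_k\to K_{k-1}$ with $\theta_k(\delta)\prec\delta$ for all $\delta$.

An inverse limit of non-empty compact Hausdorff spaces is non-empty. So there are $\gamma_k\in K_k$ with $\theta_k(\gamma_k)=\gamma_{k-1}$. Since ${\downarrow}\gamma_k$ meets $W_k$, this sequence has the required properties.

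**Step 3.** *There is a nest representation with kernel $J$ whose nest lacks a least non-zero or a greatest proper member.*

Write $\gamma_k=(x_k,y_k)$ and put $Y=\bigcup_k[x_k,y_k]$. This set is convex and totally ordered, and $P\cap(Y\times Y)=\bigcup_k{\downarrow}\gamma_k$. So $\pi_Y$ is a nest representation with kernel $J$.

At least one of the monotone sequences $(x_k)$ and $(y_k)$ is not eventually constant. So $Y$ has no least element or no greatest element. Accordingly, the nest of $\pi_Y$ has no least non-zero member or no greatest proper member.

**Step 4.** *We have $\nu(J)\ge2^{\aleph_0}$.*

Define $\kappa:Y\to\mathbb Z$ by
$$\kappa(u)=\#\{k:y_k<u\}-\#\{k:u<x_k\}.$$
Both sets are finite, and $\kappa$ is order preserving. It is unbounded, since $\kappa(y_k)\to\infty$ or $\kappa(x_k)\to-\infty$.

For $0<t<1$, let $\rho_t(a)$ be the matrix with entries $t^{\kappa(v)-\kappa(u)}a(u,v)$, for $u,v\in Y$. Let $Q_\alpha$ be the diagonal unitary with entries $e^{i\alpha\kappa(u)}$, and let $p_t(\alpha)=\sum_{m\in\mathbb Z}t^{|m|}e^{im\alpha}$ be the Poisson kernel. Since $a(u,v)=0$ unless $u\le v$, we have the weak integral formula
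$$\rho_t(a)=\frac1{2\pi}\int_0^{2\pi}p_t(\alpha)\,Q_\alpha^*\pi_Y(a)Q_\alpha\,d\alpha.$$
So $\rho_t$ is completely contractive, and matrix multiplication shows that it is multiplicative.

The representation $\rho_t$ agrees with $\pi_Y$ on $D$, and $\rho_t(a)$ has the same zero entries as $\pi_Y(a)$. Hence $\rho_t$ has the same kernel and the same invariant subspaces as $\pi_Y$.

Suppose that an invertible operator $L$ satisfies $L\rho_{t'}(a)=\rho_t(a)L$ for all $a\in A$. Then $L$ commutes with $\ell^\infty(Y)$. So it is diagonal, with entries $\lambda_u$ whose moduli are bounded above and away from zero. Comparing matrix entries gives
$$(t'/t)^{\kappa(v)-\kappa(u)}=\lambda_v/\lambda_u\qquad(u\le v\text{ in }Y).$$
The exponents are unbounded, so $t'=t$.

**Step 5.** *We have $\nu(J)\le2^{\aleph_0}$.*

Since $A$ is separable, it suffices to show that every nest representation $\rho$ acts on a separable space. Fix $\xi\ne0$. Let $M$ and $N$ be the smallest closed subspaces containing $\xi$ that are invariant under $\rho(A)$ and $\rho(A)^*$ respectively. Both are separable. The subspace $N^\perp$ is invariant under $\rho(A)$ and does not contain $\xi$. The nest property gives $N^\perp\subseteq M$, so $H$ is separable. ∎

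**Remark.** For strongly maximal $A$, a nest representation on any Banach space is essential if and only if its kernel $J$ is thin. The proof of Theorem A(3) gives one direction without change. For the other, let $R$ be the rank one operator in the definition. Then $J'=\rho^{-1}(\mathbb CR)$ is an ideal with $\dim J'/J=1$. By Part 1, $J$ is meet irreducible, so every ideal strictly containing $J$ contains $J'$.

## 6. Semicrossed products

In the setting of Theorem D, $C(X)$ is a C\*-diagonal in the nuclear algebra $C(X)\rtimes\Gamma$, and $A_S$ is a strongly maximal triangular algebra. The set $P$ is the disjoint union of the compact open sets
$$K_g=\{(gy,y):y\in X\},\qquad g\in S.$$
By freeness, the arrows below $(gy,y)$ are exactly
$$(fby,by),\qquad\text{where }g=afb\text{ with }a,f,b\in S.\tag{4}$$

**Proof of Theorem D.** By Theorems A and C, we must show that all c.m.i. ideals are thin exactly when $S$ is invariant under conjugation.

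Suppose that $S$ is invariant under conjugation. If $g=agb$ with $a,b\in S$, then $b^{-1}=g^{-1}ag\in S$. Hence $b=1$ and $a=1$. By (4), ${\downarrow}\gamma\cap K_g=\{\gamma\}$ for every $\gamma\in K_g$, so every arrow is rigid. By Lemma 4.1 every c.m.i. ideal has the form $\ker\pi_\gamma$, so it is thin by Proposition 3.2.

Now suppose that $S$ is not invariant under conjugation. Since $S$ generates $\Gamma$, there is $g\in S$ with $g^{-1}Sg\ne S$. One positive cone of a total order cannot properly contain another. So there is $a\in S$ with $g^{-1}ag\notin S$. Then $b=g^{-1}a^{-1}g$ lies in $S\setminus\{1\}$, and $g=agb$. By (4), every arrow in $K_g$ lies strictly above another arrow in $K_g$.

By compactness of $K_g$ and Zorn's lemma, there is a closed hereditary set $F$ that is minimal among those meeting $K_g$. Every proper closed hereditary subset of $F$ misses $K_g$. Since $K_g$ is open, the closure $F'$ of the union of these subsets also misses $K_g$.

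Thus $F'$ is the largest proper closed hereditary subset of $F$, and $J(F)$ is c.m.i. The set $F\setminus F'$ contains $F\cap K_g$, which has more than one point. By Lemma 4.1, $J(F)$ is not thin. ∎

For example, the Klein bottle group is amenable and left-orderable but not bi-orderable. So the unmodified Katsoulis–Peters theorem fails for each of its left orders and each action as in Theorem D. The next example shows a more extreme failure.

**Example 6.1.** Let $\Gamma$ be the solvable group of maps $t\mapsto pt+q$ of $\mathbb R$, with $p,q\in\mathbb Q$ and $p>0$. Fix an irrational $\omega$. Its stabiliser is trivial, so $S=\{g:g(\omega)\ge\omega\}$ is the positive cone of a left order.

Every countable group acts freely on the Cantor set [HM]. Passing to a minimal subset gives a free minimal action of $\Gamma$ on a compact metrisable space $X$. Put $A_0=\{a\in A_S:a|_X=0\}$.

*Claim: every non-zero ideal of $A_S$ contains $A_0$.*

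By Lemma 2.1, it suffices to show that ${\downarrow}(gy,y)$ is dense in $P$ whenever $g\in S\setminus\{1\}$ and $y\in X$. Fix $f\in S$ and a non-empty open $W\subseteq X$. By minimality there is a finite $E\subseteq\Gamma$ with $X=\bigcup_{k\in E}k^{-1}W$.

We have $g^{-1}(\omega)<\omega$. Let $c\in\Gamma$ be a dilation about a rational point between these two numbers. If its factor is large enough, then
$$kc(\omega)>\omega\quad\text{and}\quad kc(g^{-1}(\omega))<f^{-1}(\omega)\qquad(k\in E).$$
Choose $k\in E$ so that $b=kc$ satisfies $by\in W$. The first inequality gives $b\in S$. The second gives $fbg^{-1}(\omega)<\omega$, so $a=gb^{-1}f^{-1}\in S$. By (4), $(fby,by)\preceq(gy,y)$. This proves the claim.

So the zero ideal is c.m.i., and its successor $A_0$ is infinite-dimensional. By Theorem A(2), a representation of $A_S$ with a non-zero compact operator in its range cannot be faithful. It therefore factors through $A_S/A_0=C(X)$. In contrast, such representations separate the points of every strongly maximal TAF algebra [KP, Theorem 2.10].

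## 7. Two TAF algebras that are not strongly maximal

**Example 7.1: a c.m.i. ideal that is not the kernel of a nest representation.** By Theorem A, if $(x,y)$ is rigid, then $\ker\pi_{(x,y)}$ is the kernel of a nest representation exactly when $[x,y]$ is totally ordered.

Let $A\subseteq M_4$ be the incidence algebra of the poset with $x<u<y$ and $x<v<y$, where $u$ and $v$ are incomparable. Then $0=\ker\pi_{(x,y)}$ is c.m.i., but it is not the kernel of a nest representation. This is why the last assertion of Theorem B must allow essential representations whose lattices are not nests.

**Example 7.2: a nest representation whose kernel is not meet irreducible.** Let $Z=\{0,1\}^{\mathbb N}$, with the fair coin measure $\mu$. Let $R$ be tail equivalence with its AF topology. Let $R_0\subseteq R$ be the clopen subrelation of pairs that differ in an even number of places.

Put $X=Z\times\{1,2\}$ and $G=R\times\{1,2\}^2$, so that $B$ is the $2^\infty$ UHF algebra. Define an open partial order by the following strict relations.

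* $(z,i)<(w,i)$ if $(z,w)\in R_0$, $z\ne w$, and $z$ has a 0 in the last place where they differ.
* $(z,1)<(w,2)$ if $(z,w)\in R$.

Let $A$ be the corresponding TAF algebra. Split the arrows $((z,1),(w,2))$ into two sets according to whether $(z,w)\in R_0$. Both sets are non-empty and open, and have hereditary complements in $P$. They therefore support two non-zero ideals with zero intersection. So the zero ideal is not meet irreducible.

Represent $B$ faithfully on $H=L^2(Z,\mu)\oplus L^2(Z,\mu)$, with matrix units acting by replacement of prefixes. We show that this restricts to a nest representation of $A$.

Since $D$ generates the masa $L^\infty(X)$, every invariant subspace for $A$ has the form $L^2(Z_1)\oplus L^2(Z_2)$ with $Z_i\subseteq Z$ measurable. Suppose that $0<\mu(Z_i)<1$ for some $i$. For almost every $(z,w)\in(Z\setminus Z_i)\times Z_i$, the following two statements hold.

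* The density of $Z_i$ in the cylinder $[z_1\cdots z_n]$ tends to 0, and its density in $[w_1\cdots w_n]$ tends to 1. This follows from martingale convergence.
* For infinitely many $n$, we have $z_n=0$ and $w_n=1$, and the two prefixes of length $n$ differ in an even number of places. Indeed, for even $n$ these events are independent for $\mu\times\mu$ and have probability $1/8$.

For such an $n$, the matrix unit replacing $w_1\cdots w_n$ by $z_1\cdots z_n$ in layer $i$ belongs to $A$. Invariance then makes the density of $Z_i$ in $[z_1\cdots z_n]$ at least its density in $[w_1\cdots w_n]$. For large $n$ this is a contradiction.

So each $Z_i$ is null or conull. The operator $(\xi,\eta)\mapsto(\eta,0)$ belongs to the image of $A$, so $0\oplus L^2(Z)$ is not invariant. The invariant subspaces are therefore $0$, $L^2(Z)\oplus0$ and $H$, which form a nest.
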